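# BRS Cohomology for Degenerate Metrics and the Anomalies of Newton–Cartan Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract:** The classification of Lagrange densities and candidate anomalies of gravitational Yang–Mills theories is extended to inverse metrics of any rank and to arbitrary gauge algebras. For Newton–Cartan gravity with absolute time the cohomology is obtained in closed form, in every dimension $D\ge3$ and at every ghost number. Galilean boosts have infinitely many candidate anomalies, none of which contains a massive field.

Lagrange densities and candidate anomalies are the classes with $g=0$ and $g=1$ in the cohomology $H^g(s|d)$ of

$$s\,\omega^g_D+d\,\omega^{g+1}_{D-1}=0,\qquad \omega_D^g \bmod s\eta+d\eta' .$$

Dragon [1], building on [2, 3], determined this cohomology for gravitational Yang–Mills theories. His solution, like those which include antifields [4], requires the Lorentz and isospin generators to form a reductive algebra. Barkallil, Barnich and Schomblond [5] admitted an arbitrary isospin algebra in flat space and reduced the solutions with nontrivial descent to the algebra of connection and curvature forms.

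Here we give up reductivity for the tangent space algebra as well. The main application is Newton–Cartan geometry, the background of Galilean field theories. For it particular families of anomalies are known: those from light-cone reduction [6], those from inflow [7], and Weyl anomalies [6, 8]. We know of no earlier complete classification.

From the literature we quote the Algebraic Poincaré Lemma and the chiral solutions of [1], the theorems of Hochschild–Serre and of Kostant, and classical facts on representations of $GL(D)$. As in [1], there are no antifields and the topology is trivial. Our Newton–Cartan backgrounds have a closed clock form. We do not investigate which candidates occur in a given model.

Chapter 1 sets up the BRS algebra for an inverse metric of any rank. Its linearization turns out not to depend on the rank.

Chapter 2 splits the cohomology into that of a finite dimensional algebra and a Lie algebra cohomology with values in flat space Lagrangians (Theorem 2.2). No reductivity is needed, and the result of [1] is a special case.

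Chapter 3 evaluates the second summand for Newton–Cartan gravity. The boost anomalies are selected by a parity rule for Young diagrams (Theorem 3.1).

Chapter 4 evaluates the first summand (Theorem 4.2) and ends with the full list of Lagrange densities and anomaly candidates.

## Chapter 1. BRS algebra for metrics of any rank

Let $\eta^{ab}$ be a constant diagonal $D\times D$ matrix of rank $n\ge1$. We split the indices as $a=(i,z)$, with $\eta^{ii}=\pm1$ and $\eta^{zz}=0$. The gravitational fields are $D$ one forms $f_a$. They define the vielbein

$$e^a=\tau^a+\eta^{ab}f_b,\qquad \tau^z=dx^z,\quad \tau^i=0, \tag{1.1}$$

and we write $m_z=f_z$ for the remaining components. For $n=D$ this is ordinary gravity. For $n=D-1$ and $\eta^{ij}=\delta^{ij}$ it is Newton–Cartan gravity [9], with clock form $\tau=dx^0$ and mass gauge field $m=f_0$.

The equation

$$df_a+\omega_{ab}\,e^b=0,\qquad \omega_{ab}=-\omega_{ba}, \tag{1.2}$$

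has a unique solution, because the usual formula for the Levi-Civita connection does not involve $\eta$. With $\omega^a{}_b=\eta^{ac}\omega_{cb}$ it implies

$$de^a+\omega^a{}_be^b=0,\qquad R_{ab}\,e^b=0,\qquad R_{ab}=d\omega_{ab}+\omega_{ac}\,\omega^c{}_b . \tag{1.3}$$

Hence $R_{abcd}$ has the symmetries of a Riemann tensor for every $n$.

Let $\mathfrak l$ be the Lie algebra of antisymmetric matrices $\lambda_{ab}$ with bracket $\lambda\eta\lambda'-\lambda'\eta\lambda$. It acts on tangent indices through the traceless matrices $\lambda^a{}_b$. The structure algebra is

$$\mathfrak h=\mathfrak l\oplus\mathbb R^{D-n}\oplus\mathfrak g ,$$

where $\mathfrak g$ is any finite dimensional Lie algebra, with gauge field $A$ and field strength $F$. The matter fields $\psi$ carry any finite dimensional representation of $\mathfrak h$ in which the masses $M^z$, the generators of $\mathbb R^{D-n}$, are diagonalizable. All spaces are complexified.

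The gauge symmetries are the diffeomorphisms $\xi^i(x)\partial_i$, which preserve the $x^z$, and

$$\delta f_a=-\lambda_{ab}e^b+\delta_a^z\,d\zeta_z,\qquad \delta A=dC+[A,C],\qquad \delta\psi=-(\lambda+\zeta_zM^z+C)\psi . \tag{1.4}$$

By (1.2), $\omega$ transforms as a connection. We write $A^I=(\omega_{ab},m_z,A)$ and $C^I=(\lambda_{ab},\zeta_z,C)$, and denote the generators of $\mathfrak h$ by $\delta_I$. The covariant derivative of a tensor $T$ is defined by $dT=(e^a\nabla_a-A^I\delta_I)T$. Note that $\delta\nabla_a\psi$ contains a term $\lambda_{za}M^z\psi$, because $m_z$ is not invariant under $\mathfrak l$.

Local forms depend smoothly on $f_{a\mu}$, in a convex neighbourhood of the flat value on which $e^a$ is a coframe. They are polynomial in the other fields, the ghosts, all derivatives, $dx^\mu$ and $x^i$. They do not depend explicitly on the $x^z$. Antighosts and auxiliary fields form trivial pairs and are omitted.

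Following Brandt [10] and [1, Ch. 4], we use the ghosts $c^I=C^I+\iota_\xi A^I$ and $c_i=\iota_\xi f_i$. We add each ghost to its one form and put $\tilde s=s+d$. The gauge transformations, and the ghost transformations which follow from $s^2=0$, then take the form of the structure equations:

$$\tilde s\tilde f_a=-\tilde\omega_{ab}\tilde e^b,\qquad \tilde s\tilde\omega_{ab}=-\tilde\omega_{ac}\tilde\omega^c{}_b+\tilde R_{ab},\qquad \tilde s\tilde A=-\tfrac12[\tilde A,\tilde A]+\tilde F,\qquad \tilde sT=(\tilde e^a\nabla_a-\tilde A^I\delta_I)T . \tag{1.5}$$

Here $\tilde R_{ab}=\frac12R_{abcd}\tilde e^c\tilde e^d$, and likewise for $\tilde F$. Linearization around flat space gives

$$sf_{a\mu}=\partial_\mu c_a-c_{a\mu},\qquad s\omega_{ab\mu}=\partial_\mu c_{ab},\qquad sA_\mu=\partial_\mu c,\qquad df_a=dx^b\omega_{ab}. \tag{1.6}$$

These equations do not contain $\eta$ and are covariant under all of $GL(D)$. This is what makes the non-reductive problem tractable.

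Let $\mathcal T$ be the algebra generated by $R_{abcd}$, $F_{ab}$, $\psi$ and their covariant derivatives. Put $\mathcal A=\Lambda(\tilde e^a,\tilde A^I)\otimes\mathcal T$.

**Theorem 1.1.** *For $g\ge0$ one has $H^g(s|d)\cong H^{D+g}(\tilde s,\mathcal A)$.*

Proof: By the Algebraic Poincaré Lemma the cohomology of $d$ below form degree $D$ is $\Lambda(\tau^z)$. This subcomplex lies in degrees less than $D$. The descent equations therefore identify $H^g(s|d)$ with the $\tilde s$ cohomology of local forms in total degree $D+g$.

Let $U$ consist of the $x^i$ and of the totally symmetrized derivatives $\partial_{(\mu_1}\cdots\partial_{\mu_k}X_{\mu)}$, $k\ge0$, of the one forms $X=f_a,\omega_{ab},A$. Let $T$ consist of $\nabla_{(a_1}\cdots\nabla_{a_k)}\psi$ and of the parts of $\nabla^kR$ and $\nabla^kF$ with Young symmetry $(k+2,2)$ and $(k+1,1)$.

The derivatives of a one form consist of their symmetric parts and of the derivatives of its exterior derivative. By (1.2) the derivatives of $df_a$ can be traded for those of $\omega_{ab}$, and $d\,df_a=0$ becomes $R_{ab}e^b=0$. After the symmetric parts are removed, there remain the derivatives of $R$ and $F$ subject to the Bianchi identities. These identities leave exactly the stated Young symmetries [11]. At each order the substitution is linear and invertible, up to terms in variables treated earlier. So $U$ and $T$ can replace the $x^i$, the fields and their derivatives.

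The variables $\tilde sU$, $\tilde e^a$, $\tilde A^I$ are linear in $dx^\mu$ and in the ghosts and their derivatives. By (1.5), $\tilde s\,\partial_{(\mu_1}\cdots X_{\mu)}$ is the corresponding derivative of the ghost of $X$, plus terms with $dx^\mu$ or with fewer derivatives of ghosts. This substitution is triangular, hence invertible.

The Poincaré Lemma removes the pairs $(U,\tilde sU)$ and leaves $\mathcal A$. $\Box$

From now on we drop the tildes on the variables, and *form degree* means the number of factors $e^a$. To recover $\omega^g_D$ from a cocycle, one replaces $A^I$ by the connection plus $C^I$ and takes the $D$-form part. As in [1], the ghosts $\xi^i$ drop out.

## Chapter 2. The splitting of the cohomology

We identify $\mathcal T$ with the algebra of linearized tensors by sending each generator $T$ to its linearization. This defines commuting derivatives $\partial_a$ on $\mathcal T$, and a grading by the number of derivatives acting on $R$, $F$ and $\psi$.

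The algebra $\mathfrak h$ acts linearly on the generators, in the same way as on their linearizations. On those built from $R$ and $F$ it acts through $\mathfrak{gl}(D)\oplus\mathfrak{gl}(\mathfrak g)$. The commutator of $\delta_I$ with $\partial_a$ is a combination of the $\partial_b$ and the $M^z$.

Since $[\nabla_a,\nabla_b]$ is a field strength times $\delta_I$, the operator $\nabla_a-\partial_a$ does not raise the number of derivatives. Hence

$$\tilde s=d_0+(\text{terms which do not raise the number of derivatives}),\qquad d_0=e^a\partial_a . \tag{2.1}$$

Let $\mathcal P=\bigoplus_p\mathcal P^p$ be the subalgebra of $\Lambda(e)\otimes\mathcal T$ generated by $e^a$ and the two forms $R_{ab}$ and $F$. The first assertion of the next lemma is known [2, 3, 12]. We give a proof because we also need the second.

**Theorem 2.1 (Linearized Covariant Poincaré Lemma).** *The map $\mathcal P^p\to H^p(d_0)$ is bijective for $p<D$ and injective for $p=D$. In form degrees up to $D$, all relations among $e^a$, $R_{ab}$, $F$ follow from $R_{ab}e^b=0$.*

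Proof: For a module $X$ over the polynomials in $\partial_a$, let $H^p(X)$ be the cohomology of $d_0$ on $\Lambda(e)\otimes X$. If $J$ is free, then $J\otimes X$ is free, and $H^p(J\otimes X)=0$ for $p<D$ by the exactness of the Koszul complex. The derivatives of $\psi$ span a free module. So terms with matter fields have no cohomology below degree $D$.

Let $J$ be the free module generated by the linearized fields $f_{a\mu},A_\mu$, and $J'$ the one generated by the ghosts. Let $\mathcal R\subset J$ be spanned by $R$, $F$ and their derivatives. The generators of Theorem 1.1 show that

$$0\to\mathcal R\to J\xrightarrow{\ s\ }J'\to\mathfrak c\to0$$

is exact. Here $\mathfrak c$ has the basis $c^K=(c_a,c_{ab},c)$, with $d_0c_a=e^bc_{ab}$ and $d_0c_{ab}=d_0c=0$. After tensoring with $X$, the two connecting homomorphisms give a map

$$H^{p-2}(\mathfrak c\otimes X)\to H^p(\mathcal R\otimes X),$$

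which is bijective for $p<D$ and injective for $p=D$.

To evaluate it, put $\varphi^K=(f_a,\omega_{ab},A)$ and $\Phi^K=(0,R_{ab},F)$. Then (1.6) reads

$$d_0c^K=N^K{}_Lc^L+s\varphi^K,\qquad d_0\varphi^K=N^K{}_L\varphi^L+\Phi^K,$$

with a constant matrix $N$ of one forms. If $c^K\gamma_K$ is closed, then $d_0\gamma_L=-N^K{}_L\gamma_K$. Its derivative in $J'\otimes X$ is therefore $s(\varphi^K\gamma_K)$, and $d_0(\varphi^K\gamma_K)=\Phi^K\gamma_K$. So the map substitutes $\Phi^K$ for $c^K$.

Apply this to each factor of $\mathcal R^{\otimes k}$ in turn and take symmetric parts. The substitution

$$H^{p-2k}(S^k\mathfrak c)\to H^p(S^k\mathcal R)$$

is bijective for $p<D$ and injective for $p=D$. Its image is represented by $\mathcal P$. No nonzero element of $\mathcal P$ is exact, because exact forms contain derivatives.

Finally, a polynomial in $e^a,c_{ab},c$ is closed, and it is exact precisely if it lies in the ideal generated by $e^bc_{ab}$. Injectivity now gives the statement on relations. $\Box$

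Let $\mathcal T'\subset\mathcal T$ be the subalgebra of total mass zero, and let $\mathrm{vol}$ be the product of all $e^a$. The total derivatives $\partial_a\mathcal T'$ form an $\mathfrak h$-submodule. We define

$$\mathcal K\,\mathrm{vol}=\mathcal T'\mathrm{vol}\,\big/\,\big(\partial_a\mathcal T'\,\mathrm{vol}+\mathcal P^D\big),\qquad \mathcal W=\Lambda(A^I)\otimes\mathcal P .$$

Thus $\mathcal K$ consists of flat space Lagrangians, not required to be invariant, modulo total derivatives and $\mathcal P^D$. The algebra $\mathcal W$ is finite dimensional and, by the Bianchi identities, closed under $\tilde s$.

**Theorem 2.2 (Splitting Theorem).** *For every $\eta$, every $\mathfrak g$, every matter representation as above, and every $g\ge0$,*

$$H^g(s|d)\cong H^{D+g}(\mathcal W)\oplus H^g(\mathfrak h;\mathcal K). \tag{2.2}$$

Proof: The anticommutator of $\tilde s$ with $\partial/\partial m_z$ is $-M^z$. So only total mass zero contributes.

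We first realize $\mathcal K$ as a graded $\mathfrak h$-submodule of $\mathcal T'$. Without matter fields, the total derivatives and $\mathcal P^D$ are invariant under the reductive group $GL(D)\times GL(\mathfrak g)$. They have an invariant graded complement, and it is preserved by $\mathfrak h$. (Equivariance under rotations of the isospin index is exploited similarly in [5].)

For terms with $k\ge1$ matter fields, write them as graded symmetric tensors in $k$ matter factors. Among all tensors, those whose first factor is undifferentiated form an $\mathfrak h$-invariant complement to the total derivatives. Project onto this complement and symmetrize. The resulting map $\Pi$ commutes with $\mathfrak h$, annihilates total derivatives, and is the identity modulo total derivatives. Its image is the required complement.

On forms of degree $D$ all parts of $\tilde s$ which raise the form degree vanish. So $\Lambda(A^I)\otimes\mathcal K\,\mathrm{vol}$ is a subcomplex, namely the Chevalley–Eilenberg complex of $\mathfrak h$ with values in $\mathcal K$. Consequently

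$$\mathcal S=\mathcal W\oplus\big(\Lambda(A^I)\otimes\mathcal K\,\mathrm{vol}\big)$$

is a direct sum of subcomplexes.

By Theorem 2.1, $\mathcal S$ maps isomorphically onto the $d_0$ cohomology of the mass zero part of $\mathcal A$. The quotient by $\mathcal S$ is therefore $d_0$-acyclic. By (2.1), the part with the most derivatives of an $\tilde s$-cocycle in the quotient is $d_0$-closed, hence equal to some $d_0\gamma$. Subtracting $\tilde s\gamma$ lowers the number of derivatives. By induction the quotient is $\tilde s$-acyclic, so $\mathcal S$ carries the whole cohomology. $\Box$

For $n=D$, reductive $\mathfrak g$ and completely reducible matter, the second summand is $H(\mathfrak h)\otimes\mathcal K^{\mathfrak h}$, and (2.2) reduces to the classification in [1].

The argument also covers first order theories with any tangent algebra, for instance the Carroll algebra.

**Theorem 2.3.** *Let a finite dimensional Lie algebra $\mathfrak h$ act in any way on $\mathbb R^D$ and on finitely many matter fields. Let the vielbein and the $\mathfrak h$-connection be independent, and admit all diffeomorphisms. Then (2.2) holds, with $\mathcal T'=\mathcal T$, with the torsion counted among the field strengths, and with coefficients $\mathcal K\,\mathrm{vol}$.*

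Proof: In Theorem 1.1 take for $U$ the coordinates and the symmetrized derivatives of $e^a$ and $A^I$. In the highest number of derivatives, the Bianchi identities of torsion and curvature are those of abelian field strengths. So (2.1) holds, and Theorem 2.1 applies with $N^K{}_L=0$. On these tensors $\mathfrak h$ acts through $\mathfrak{gl}(D)\oplus\mathfrak{gl}(\mathbb R^D\oplus\mathfrak h)$. The proof of Theorem 2.2 goes through with this reductive algebra. $\Box$

## Chapter 3. Boost anomalies

For the rest of the paper we consider Newton–Cartan gravity as defined in Chapter 1, with $n=D-1\ge2$. The tangent algebra is $\mathfrak l=\mathfrak{so}(n)\ltimes\mathfrak n$, where $\mathfrak n$ is spanned by the commuting boosts $G_i$. Their ghosts are $b_i=\omega_{0i}$.

We take $\mathfrak g$ reductive and let $\mathfrak r=\mathfrak{so}(n)\oplus\mathfrak g$ act completely reducibly. Massive fields are otherwise arbitrary. Massless matter fields, if present, are taken to be tensors, that is, restrictions of representations of $GL(D)$.

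Let $\theta_\alpha$ be the primitive cocycles of $\mathfrak r$. The theorem of Hochschild and Serre [13] gives, for the modules $X$ which occur here,

$$H(\mathfrak h;X)=\Lambda(m,\theta_\alpha)\otimes H(\mathfrak n;X)^{\mathfrak r}. \tag{3.1}$$

We order the tangent indices as $(1,\dots,n,0)$. Let $V_\nu$, with $\nu_1\ge\dots\ge\nu_D$, be the irreducible $GL(D)$ module of highest weight $\nu$. A quantity with one lower index spans $V_{(1,0,\dots,0)}$, and the $e^a$ span $V_{(0,\dots,0,-1)}$.

The boosts form the nilradical of the parabolic subalgebra with Levi factor $\mathfrak{gl}(n)\oplus\mathfrak{gl}(1)$. By Kostant's theorem [14], $H^q(\mathfrak n;V_\nu)$ is irreducible under this factor for $0\le q\le n$, with highest weight

$$(\nu_1,\dots,\nu_{w-1},\ \nu_{w+1}-1,\dots,\nu_D-1\ \big|\ \nu_w+q),\qquad w=D-q . \tag{3.2}$$

An irreducible $GL(n)$ module has an $SO(n)$ invariant precisely if all entries of its highest weight have the same parity. The invariant is then unique. Under reflections it is a scalar if the entries are even and a pseudoscalar if they are odd [15]. So $H^q(\mathfrak n;V_\nu)^{SO(n)}$ is one dimensional if

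$$\nu_1\equiv\dots\equiv\nu_{w-1}\equiv\nu_{w+1}+1\equiv\dots\equiv\nu_D+1\pmod 2, \tag{3.3}$$

and vanishes otherwise.

Split $\mathcal K=\mathcal K_0\oplus\mathcal K_M$, where the terms of $\mathcal K_M$ contain at least one massive field and those of $\mathcal K_0$ contain none. The space $\mathcal K_0$ is a $GL(D)$ module. Let $k_\nu$ be the multiplicity of $V_\nu$ in its $\mathfrak g$-invariant part.

These multiplicities are explicit. Let $\mathcal T_0$ be the graded symmetric algebra on

$$\bigoplus_{k\ge0}V_{(k+2,2)}\oplus\big(V_{(k+1,1)}\otimes\mathfrak g^*\big)\oplus\big(V_{(k)}\otimes\Psi_0\big),$$

where $\Psi_0$ is spanned by the massless fields. Take the Euler characteristic of $d_0$ and use Theorem 2.1. With torus variables $t_a$, and for each fixed number of fields, this gives

$$\operatorname{ch}\mathcal K_0=\prod_a(1-t_a)\,\operatorname{ch}\mathcal T_0-t_1\cdots t_D\sum_{p=0}^D(-1)^{D-p}\operatorname{ch}\mathcal P^p . \tag{3.4}$$

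The character of $\mathcal P$ follows from (4.2) below.

**Theorem 3.1.** *The cohomology $H(\mathfrak h;\mathcal K)$ is the tensor product of $\Lambda(m,\theta_\alpha)$ with the direct sum of*

1. *the invariants $\mathcal K_M^{\,\mathfrak h}$, which contain no boost ghost;*
2. *$k_\nu$ classes with $q$ boost ghosts for each pair $(\nu,q)$ which satisfies (3.3).*

*In particular, $V_\nu$ yields a boost anomaly exactly if $\nu_1\equiv\dots\equiv\nu_{D-2}\not\equiv\nu_D \pmod 2$.*

Proof: For $\mathcal K_0$ this is (3.1) with (3.3). It remains to show that $H^q(\mathfrak n;\mathcal K_M)=0$ for $q>0$.

The number of fields of each mass is preserved by $\mathfrak h$. Consider a sector with $k>0$ fields of mass $M_0\ne0$. Let $p_j$ be the derivation which acts as $\partial_j$ on these fields and their derivatives, and annihilates all other generators. It commutes with the $\partial_a$, so it acts on $\mathcal K_M$.

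The relation $[G_i,\partial_j]=\pm\delta_{ij}M$ gives $[G_i,p_j]=\pm kM_0\,\delta_{ij}$. We rescale $p_j$ so that $[G_i,p_j]=\delta_{ij}$. The $G_i$ are locally nilpotent, since $\mathfrak n=[\mathfrak l,\mathfrak n]$ is an abelian ideal of $\mathfrak l$. By the algebraic Stone–von Neumann lemma the sector equals $\mathbb C[p_1,\dots,p_n]\otimes\ker G$, with $G_i=\partial/\partial p_i$.

The differential $b_iG_i$ is thus the exterior derivative in the variables $p_i$. Its cohomology is $\ker G$, in degree zero. $\Box$

The boost anomalies are infinite in number as soon as there is an abelian field strength $F$. Let $l=\lfloor n/2\rfloor$ and $k\ge1$. The $(2k+1)$-th power of the Pfaffian of $(F_{ij})_{i,j\le2l}$ is a highest weight vector, with $\nu=((2k+1)^{2l},0,\dots,0)$. It contains no derivatives and has too many factors to lie in $\mathcal P^D$, so it is nonzero in $\mathcal K_0$. Its weight satisfies (3.3) for $q=1$.

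With $\lambda_i=\lambda_{0i}$ and the magnetic field $B^i$, these anomalies are

$$D=4:\ \ \lambda_iB^i\,(B^jB^j)^k\,\mathrm{vol},\qquad\qquad D=3:\ \ \varepsilon^{ij}\lambda_iF_{0j}\,(F_{0l}F_{0l})^k\,\mathrm{vol}. \tag{3.5}$$

Pure gravity has boost anomalies too. In $D=4$, by (3.4), the part of $\mathcal K_0$ with two curvatures and one derivative is

$$V_{(2,2)}\otimes V_{(3,2)}-V_{(1)}\otimes S^2V_{(2,2)}.$$

The first product contains $V_{(5,3,1,0)}$ once. The second does not contain it, because $S^2V_{(2,2)}$ consists of $(4,4)$, $(4,2,2)$, $(3,3,1,1)$ and $(2,2,2,2)$ [11]. The weight $(5,3,1,0)$ satisfies (3.3) for $q=1$.

## Chapter 4. Chiral solutions of Newton–Cartan gravity

We now determine $H(\mathcal W)$. Let $\mathcal I=\bigoplus\mathcal I^p$ be the ring of $\mathfrak r$-invariant polynomials in $R_{ij}$ and $F$, graded by form degree. Its generators $I_\alpha$ are the Pontryagin forms, the Casimir invariants of $\mathfrak g$ and, for even $n$, the Euler form

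$$\chi=\varepsilon^{i_1\dots i_n}R_{i_1i_2}\cdots R_{i_{n-1}i_n}.$$

The Chern–Simons forms $Q_\alpha=\theta_\alpha+\dots$ satisfy $\tilde sQ_\alpha=I_\alpha$.

Let $W_p$ be the free algebra on $\omega_{ij},A,R_{ij},F$ modulo form degrees above $p$. Its cohomology consists of the chiral solutions of [1, Ch. 6] for the reductive algebra $\mathfrak r$ in $p$ dimensions.

Up to rotation terms, (1.5) gives

$$\tilde sm=-\beta,\qquad \tilde se^i=b_i\tau,\qquad \tilde sb_i=R_{0i},\qquad \tilde sR_{0i}=-b_jR_{ji},\qquad\text{where }\ \beta=b_ie^i. \tag{4.1}$$

Two charges are conserved. The charge $u$ counts the factors $\tau,e^i,m$. The charge $v$ counts the factors $m,b_i,R_{0i}$, minus the factors $\tau$.

We filter by form degree and write $\tilde s=s_0+s_1+s_2$, where $s_k$ raises it by $k$. Then $s_0$ is the differential of (3.1), $s_1=-\beta\,\partial/\partial m$, and $s_2$ maps connections to curvatures. The first page of the spectral sequence is

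$$E_1=\Lambda(m,Q_\alpha)\otimes H(\mathfrak n;\mathcal P)^{\mathfrak r}.$$

By Theorem 2.1 the second factor is spanned by products $ZJ$ of form degree at most $D$. Here $J$ is an invariant polynomial in $F$, and $Z$ is a class built from $e^a$, $R_{ab}$ and $b_i$.

Polynomials in $R_{ab}$ contain $V_\pi$ once for each partition $\pi$ with $\pi_1=\pi_2$, $\pi_3=\pi_4$, and so on. Dividing by $R_{ab}e^b$ leaves the traceless mixed tensors [15]. So the part of $\mathcal P$ without $F$ is

$$\bigoplus_{|\pi|+j\le D}V_{(\pi,\,0,\dots,0,\,(-1)^j)} , \tag{4.2}$$

where $j$ counts the explicit factors $e^a$. Below, $\kappa$ denotes a partition with paired rows of even length, so that $|\kappa|$ is a multiple of 4. The letter $p$ denotes a monomial in the Pontryagin forms.

**Theorem 4.1.** *A basis of the classes $Z$ is given by the entries of the following table with form degree at most $D$.*

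| class | range | form degree | boost ghosts | $(u,v)$ | type |
|---|---|---|---|---|---|
| $\tau^\sigma\beta^kp$ | $\sigma\in\{0,1\}$, $0\le k\le n$ | $\sigma+k+\deg p$ | $k$ | $(k+\sigma,\ k-\sigma)$ | scalar |
| $x_{a,\kappa}$ | $0\le2a\le n$ | $2a+\lvert\kappa\rvert$ | $n-2a$ | $(0,\ \kappa_{2a+1}+n-2a)$ | pseudoscalar |
| $y_{a,\kappa}$ | $2\le2a\le D$ | $2a+\lvert\kappa\rvert$ | $D-2a$ | $(0,\ \kappa_{2a}+D+1-2a)$ | pseudoscalar |
| $L_a$ | $0\le2a\le n$ | $D$ | $0$ | $(D-2a,\ -1)$ | pseudoscalar |
| $L'_a$ | $2\le2a\le D$ | $D$ | $n$ | $(D-2a,\ D)$ | scalar |

*The classes $x_{a,\kappa}$ and $y_{a,\kappa}$ belong to $\nu=(1^{2a})+\kappa$. The classes $L_a$ and $L'_a$ belong to $\nu=(1^{2a},(-1)^{D-2a})$.*

Proof: By (3.2), a scalar class needs even entries of $\nu$ before position $w$ and odd entries after it. A pseudoscalar needs the reverse. The charge $v$ is the last entry of (3.2).

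Suppose $\nu$ has a zero entry. A scalar then requires $\pi=\kappa$, with $w$ the position of the last zero or of the first $-1$. This gives the degrees of the first line, with one class for each $\kappa$. A pseudoscalar requires $j=0$.

For $j=0$, with or without zero entries, a pseudoscalar requires that the first $2a$ entries of $\pi$ be odd and the others even. The position is $w=2a+1$ or $w=2a$, which gives $x_{a,\kappa}$ and $y_{a,\kappa}$.

If $\nu$ has no zero entry, then $|\pi|+j\le D$ forces $\nu=(1^{2a},(-1)^{D-2a})$, and $w$ is $D$ or $1$. Apart from $y_{D/2,0}$ and the class with the degrees of $\tau\beta^n$, these are $L_a$ and $L'_a$.

In each degree there are as many partitions $\kappa$ as monomials $p$. So it remains to show that $\tau^\sigma\beta^kp$ is not exact for any nonzero Pontryagin polynomial $p$ of admissible degree.

Set to zero all $R_{0i}$, the $b_i$ and $e^i$ with $i\le n-k$, and the $R_{ij}$ with an index above $n-k$. This is compatible with $R_{ab}e^b=0$ and with the boost differential, which becomes $\sum_{j>n-k}b_j\tau\,\partial/\partial e^j$. Every exact term then lacks one of the $k$ remaining $e^j$. The image of $\tau^\sigma\beta^kp$ contains all of them. It is nonzero, because Pontryagin forms of degree at most $D-k$ remain independent on $\mathfrak{so}(n-k)$. $\Box$

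With $a$ factors $R$ in each case, the simplest representatives are

$$x_{a,0}=\varepsilon^{i_1\dots i_n}R_{i_1i_2}\cdots b_{i_{2a+1}}\cdots b_{i_n},\qquad L_a=\tau\,\varepsilon^{i_1\dots i_n}R_{i_1i_2}\cdots e^{i_{2a+1}}\cdots e^{i_n}.$$

A primitive of $x_{a,0}$ would have only $n-2$ spatial indices, too few for a pseudoscalar. For even $n$ one has $x_{n/2,0}=\chi$ and $L_{n/2}=\tau\chi$.

For even $n$ there is one more distinguished cocycle:

$$\Gamma=m\chi-\frac n2\,Y,\qquad Y=\varepsilon^{i_1\dots i_n}e^{i_1}R_{0i_2}R_{i_3i_4}\cdots R_{i_{n-1}i_n}. \tag{4.3}$$

To check it, use (4.1), the Bianchi identity $\tau R_{0i}=R_{ij}e^j$, and $\varepsilon^{ii_2\dots i_n}R_{ji_2}R_{i_3i_4}\cdots=\delta^i_j\,\chi/n$. Each of the two terms of $\tilde sY$ equals $-\beta\chi/n$, so $\tilde s\Gamma=0$.

**Theorem 4.2.** *One has*

$$H(\mathcal W)\cong H(W_D)\ \oplus\ \tau H(W_n)\ \oplus\ \big(\Lambda(\theta_\alpha)\otimes\mathcal X\big),$$

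*where $\mathcal X$ has a basis of cocycles whose parts of lowest form degree are the following:*

- *(a) $m\beta^n$, and $m\tau^\sigma\beta^kP$ with $k\le n$ and $\sigma+k+\deg P=D$, where $P$ is a monomial in the $I_\alpha$ and $m\beta\chi$ is omitted;*
- *(b) $m\chi$ for even $n$, completed to $\Gamma$;*
- *(c) $x_{a,\kappa}J$ and $m\,x_{a,\kappa}J$ with $2a<n$ and $2a+|\kappa|+\deg J\in\{n,D\}$, where $J$ is a monomial in the Casimir invariants of $\mathfrak g$;*
- *(d) $L_a$ and $mL_a$ with $2a<n$, and all $L'_a$ and $mL'_a$.*

Proof: We treat the values of $(u,v)$ in turn. The table shows that $u-v=1$ does not occur in $E_1$.

*The charges $(0,0)$ and $(1,-1)$.* These sectors of $\mathcal W$ are exactly $W_D$ and $\tau W_n$.

*The charges $(k+\sigma,k-\sigma)$ with $k\ge1$.* Up to factors $Q_\alpha$, the page $E_1$ is spanned by $m\tau^\sigma\beta^{k-1}P$ and $\tau^\sigma\beta^kP$ with $P$ free of $\chi$, together with $m\chi$ and $m\tau\chi$. The differential $d_1$ maps $m\tau^\sigma\beta^{k-1}P$ to $-\tau^\sigma\beta^kP$. This is another basis element unless its form degree exceeds $D$ or it contains $\beta^D=0$. The class $\beta\chi$ vanishes by (4.3).

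So $E_2$ consists of (a) and (b), times $\Lambda(Q_\alpha)$. These classes have form degree at least $D-1$. All later differentials therefore vanish, and in the products $Q_\alpha$ may be replaced by $\theta_\alpha$.

*The charges with $u-v\ge3$.* Only $L_a$ and $mL_a$ with $2a<n$ occur. They have form degree $D$, so all of them survive.

*The charges with $u<v$.* Here $E_1$ is spanned by the multiples of $L'_a$, of the $y$'s, and of the $x$'s with $2a<n$.

We first compute $d_2$ on the $x$'s and $y$'s. For this purpose consider the $SO(n)$-invariant polynomials in $b_i$ and $R_{ab}$, without any bound on the form degree. By (4.1),

$$\{\tilde s,\ b_i\,\partial/\partial R_{0i}\}=v ,$$

so the part with $v>0$ is acyclic. By the proof of Theorem 4.1, the pseudoscalar part of its first page has the basis $x_{a,\kappa}$ and $y_{a+1,\kappa}$, with $0\le2a<n$ and all $\kappa$ with at most $D$ rows. Their total degrees are $n+|\kappa|$ and $n+1+|\kappa|$.

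Since $|\kappa|$ is a multiple of 4, differentials can only lead from $x$'s to $y$'s with the same $|\kappa|$. Fix $|\kappa|$, and let $X_a$ and $Y_a$ be the corresponding spans. Then $\dim X_a=\dim Y_{a+1}$, and $d_{2r}$ maps $X_a$ to $Y_{a+r}$. The space $Y_1$ can only be reached from $X_0$. By acyclicity $d_2:X_0\to Y_1$ is onto, hence bijective. Then $Y_2$ can only be reached from $X_1$, and so on. Therefore every map $d_2:X_a\to Y_{a+1}$ is bijective.

Now return to $\mathcal W$. One has $d_1=0$, because $\beta x$ and $\beta y$ would be pseudoscalar classes of odd form degree with $u<v$, and the table has none.

Nor does $d_2$ reach the multiples of $L'_a$. For odd $D$ these have odd form degree, while the $x$'s and $y$'s have even form degree. For even $D$ there is no Euler form, all $Q_\alpha$ are invariant under reflections, and scalars do not mix with pseudoscalars.

On the multiples of the $x$'s and $y$'s write $d_2=d'+d''$. Here $d'$ is the bijection just found, with $m$, $J$ and $Q_\alpha$ as spectators, and $d''$ lowers the number of factors $Q_\alpha$. The cohomology of $d'$ is spanned by those multiples of the $x$'s whose images exceed form degree $D$. It lies in a single form degree, the even one of $n$ and $D$. Since $d''$ raises the form degree, this is also the cohomology of $d_2$.

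All remaining classes have form degree at least $D-1$, so no later differential acts. This gives (c) and the rest of (d). $\Box$

Theorems 2.2, 3.1 and 4.2 determine $H^g(s|d)$ for all $g$. To read off $g=0$ and $g=1$, note the ghost numbers in Theorem 4.2:

- In (a), $m\beta^n$ has $g=n$ and the other classes have $g=k+1$.
- $\Gamma$ and $L_a$ have $g=0$, and $L'_a$ has $g=n$.
- $x_{a,\kappa}J$ has $g=|\kappa|+\deg J-1\ge1$.

For $n=2$ the rotations count as an abelian factor of $\mathfrak r$.

For $g=0$, every invariant local action is a unique combination of the following terms.

1. Invariant densities from $\mathcal K^{\mathfrak h}$, and the spatial Lovelock densities $L_a$ with $2a<n$.
2. For even $D$, the products of $\tau$ with the Chern–Simons $n$-forms of $\mathcal I^{D}$.
3. For odd $D$, the Chern–Simons forms of $\mathcal I^{D+1}$, and the single term $\Gamma$.

In $D=3$, the term $\Gamma$ is the action of extended Bargmann gravity [16] with its curvature constraints solved.

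For $g=1$, every candidate anomaly is a unique combination of the following terms.

1. The mass ghost $\zeta$, or an abelian ghost of $\mathfrak r$, times a density from item 1 above.
2. The mass anomalies $\zeta P$ with $P\in\mathcal I^D$, and $\zeta\,\tau P$ with $P\in\mathcal I^n$.
3. The chiral anomalies of $\mathfrak r$ in $D$ dimensions, and $\tau$ times those in $n$ dimensions.
4. For odd $D$, the descendants of $\theta\,\Gamma$, one for each abelian factor of $\mathfrak r$.
5. The descendants of $x_{a,0}F$ with $a=\lfloor(n-1)/2\rfloor$, one for each abelian factor of $\mathfrak g$.
6. The boost anomalies of Theorem 3.1, $k_\nu$ of them for each $\nu$ with $\nu_1\equiv\dots\equiv\nu_{D-2}\not\equiv\nu_D \pmod 2$.

Item 3 shows that with absolute time there are nonabelian candidates in odd dimensions as well, such as $\tau\,\mathrm{tr}(C\,dA)$ in $D=3$. Item 5 mixes boosts with abelian gauge fields. Up to normalization it reads

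$$D=3:\ \ \varepsilon^{ij}\lambda_i\,\omega_{0j}\,F,\qquad\qquad D=4:\ \ \varepsilon^{ijk}\lambda_i\,R_{jk}\,F .$$
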